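\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{\emph{\textbf{#1}}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\DR}{\mathbf{DR}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Crit}{\mathbf{Crit}}
\newcommand{\Trip}{\mathbf{Trip}}
\newcommand{\Fib}{\mathbf{Fib}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
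\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{RQ}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\title{Lagrangian Fibrations are Derived Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grataloup showed that two Lagrangian sections of an $n$-shifted Lagrangian fibration intersect in an $(n-1)$-shifted Lagrangian fibration. We prove that this construction becomes an equivalence once the Lagrangians are allowed to be formally \'etale over the base and are completed along their intersection. This holds for every shift and every derived Artin base. We also give an exact non-degeneracy criterion for Lagrangians that are not sections. For clean intersections and self-intersections we replace the ambient fibration by a first order splitting, and show that this splitting is necessary.
\end{abstract}

\tableofcontents

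\section{Introduction}

In shifted symplectic geometry \cite{PTVV}, two Lagrangians $L_1,L_2$ in an $n$-shifted symplectic stack $Y$ have an $(n-1)$-shifted symplectic intersection $Z=L_1\times_Y L_2$. Suppose that $Y$ has a Lagrangian fibration $\pi:Y\to X$. Two results then produce a Lagrangian fibration on $Z$:
\begin{itemize}
\item if both maps $L_i\to X$ are equivalences, then $Z\to X$ is a Lagrangian fibration (Grataloup, Theorem 3.5 in \cite{Gr});
\item more generally, if each $L_i$ has a Lagrangian fibration $L_i\to B_i$ relative to $X$, then $Z\to B_1\times_X B_2$ is a Lagrangian fibration (Safronov, Theorem 1.14 in \cite{Saf}).
\end{itemize}

Results in the opposite direction assume some form of exactness:
\begin{itemize}
\item for an exact $(-1)$-shifted symplectic affine derived scheme, Hennion, Holstein and Robalo identify Lagrangian fibrations over smooth formal thickenings with presentations as a derived critical locus (Section 3 in \cite{HHR}). As far as we know, the idea that a Lagrangian foliation yields a potential on its leaf space goes back to unpublished work of Pantev and To\"en;
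\item Park attaches to a relative symplectic form with a \emph{locking}, a variant of an exact structure, a moment map to a shifted cotangent stack, and derives local structure theorems for negative shifts \cite{Park}.
\end{itemize}

Our main theorem (Theorem \ref{Th_Main}) upgrades Grataloup's construction to an equivalence. Call $(Y,L_1,L_2)$ a transverse triple over $X$ if both maps $L_i\to X$ are formally \'etale. For every derived Artin stack $X$ and every integer $n$, derived intersection is an equivalence of spaces
\[
\left\{\begin{array}{c} n\text{-shifted transverse triples over }X,\\ \text{completed along the intersection}\end{array}\right\}
\xrightarrow{\ \sim\ }
\left\{\begin{array}{c}(n-1)\text{-shifted Lagrangian}\\ \text{fibrations over }X\end{array}\right\}.
\]
So every Lagrangian fibration arises from the construction, and it remembers the whole formal neighbourhood of the intersection. No exactness, affineness or smoothness is assumed. The reason is that a Lagrangian fibration $Z\to X$ always has a generating closed $1$-form on the relative de Rham stack $X\times_{X_\dR}Z_\dR$. The statement becomes false if ``formally \'etale'' is replaced by ``equivalence'' (Remark \ref{RQ_Sharp}).

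We also weaken each of the two hypotheses of Grataloup's theorem. Theorem \ref{Th_Defect} allows arbitrary $L_1$ and $L_2$. It shows that an isotropic fibration on $L_1\times_X L_2$ relative to $X$ induces one on $Z$, and it computes exactly the failure of non-degeneracy. The theorems of Grataloup and Safronov are special cases. Theorem \ref{Th_Clean} removes $\pi$ altogether for clean intersections. In particular, for any Lagrangian $L\to Y$, the projection $L\times_Y L\to L$, completed along the diagonal, is a Lagrangian fibration if and only if $\Tt_L\to\Tt_Y|_L$ has a retraction (Corollary \ref{Cor_Self}). These are symplectic counterparts, for all shifts and for stacks, of the formality criteria of Arinkin, C\u{a}ld\u{a}raru and Hablicsek \cite{AC,ACH}.

Section \ref{Sec_Prelim} collects what we need on formal completions, de Rham complexes and Lagrangian fibrations. The three theorems are proved in Section \ref{Sec_Main}. Section \ref{Sec_Examples} applies them to critical loci and self-intersections. It ends with arbitrary smooth Lagrangian subvarieties, for which we find the exact local condition for $Z\to X$ to be a Lagrangian fibration. We do not give a comparable global condition, and we show that none of finite order exists.

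\paragraph{Notation:}
\begin{itemize}
\item The base field $k$ has characteristic $0$, and $\star=\mathrm{Spec}\,k$. Categories, limits and commutative diagrams are $\infty$-categorical.
\item Derived Artin stacks are locally of finite presentation. By a \defi{stack} we mean a derived prestack that is locally almost of finite type, admits deformation theory (both in the sense of \cite{GR}), and has a perfect cotangent complex. This class contains the derived Artin stacks. It is closed under fiber products, de Rham stacks and total spaces $\Aa(E)$ of perfect complexes.
\item An \defi{element of degree $m$} of a complex $K$ is a point of $\mathrm{Map}(k,K[m])$.
\item Pull-backs of complexes are omitted when the context is clear. The symbol $\pm$ denotes a sign that depends only on conventions.
\end{itemize}

\section{Formal Derived Symplectic Geometry}
\label{Sec_Prelim}

\subsection{Formal Completions}

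The de Rham stack of $Z$ is given by $Z_\dR(A)=Z(A_\red)$. Its cotangent complex is zero, and $Z\mapsto Z_\dR$ preserves limits. A morphism $q:Z\to W$ is a \defi{nil-isomorphism} if $q_\dR$ is an equivalence, and is \defi{formally \'etale} if $\Ll_{Z/W}\simeq 0$. Pull-back along a nil-isomorphism detects vanishing of perfect complexes, since vanishing can be tested on field-valued points.

The \defi{formal completion} along an arbitrary morphism $Z\to X$ is
\[ X^\wedge_Z:=X\times_{X_\dR}Z_\dR . \]
We write $\widehat{\Aa}(E)$ and $\widehat{T}^*[n]W$ for the completions of $\Aa(E)$ and of $T^*[n]W=\Aa(\Ll_W[n])$ along the zero section. We use two results of Gaitsgory and Rozenblyum.

\begin{Prop}[\cite{GR}]
\label{Prop_GR}\
\begin{enumerate}
\item A formally \'etale nil-isomorphism of stacks is an equivalence.
\item Let $H$ be a group object in stacks over $S$ such that $H\to S$ is a nil-isomorphism, and let $E$ be the restriction of $\Tt_{H/S}$ to the unit section. There is an equivalence $\exp:\widehat{\Aa}(E)\to H$ of pointed stacks over $S$ that induces the identity of $E$.
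\end{enumerate}
\end{Prop}

The first is Chapter 1, Proposition 8.3.2. The second is in Chapter 7, Section 3, where $\widehat{\Aa}(E)$ appears as the vector prestack of Section 1.4; see also Appendix A in \cite{KP}.

The factorisation $Z\to X^\wedge_Z\to X$ consists of a nil-isomorphism followed by a formally \'etale morphism. It is the unique such factorisation: for any other one, $Z\to W\to X$, part (1) gives functorial equivalences $W\simeq X^\wedge_W\simeq X^\wedge_Z$.

\subsection{Relative de Rham Complexes}

For a morphism $U\to T$ of affine derived schemes, $\DR(U/T)$ is the Hodge-completed derived de Rham complex, with its filtration $F^\bullet$. For a morphism of stacks $Z\to X$, the filtered complex $\DR(Z/X)$ is the limit of the $\DR(U/T)$ over all affine arrows $U\to T$ mapping to $Z\to X$. It is complete, and Theorem 2.6 in \cite{CS} gives
\[ \mathrm{gr}^p\,\DR(Z/X)\simeq \Gamma(Z,\Lambda^p\Ll_{Z/X})[-p]. \]
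Put $\bC^p(Z/X):=F^p\DR(Z/X)[p]$, and omit $X$ when $X=\star$. The elements of degree $m$ of this complex are the relative closed $p$-forms of degree $m$. The image of a form $\omega$ in $\bC^p(Z/X)$ is written $\omega_{/X}$. There is a fiber sequence
\begin{equation}
\label{Eq_Closed}
\bC^1(Z/X)\longrightarrow\Gamma(Z,\Ll_{Z/X})\xrightarrow{\ d\ }\bC^2(Z/X).
\end{equation}

The next two lemmas are forms of familiar facts: nil-invariance of de Rham cohomology and the Poincar\'e lemma.

\begin{Lem}
\label{Lem_Nil}
If $Z\to W$ is a nil-isomorphism of stacks over $X$, then $\DR(W/X)\to\DR(Z/X)$ is an equivalence of unfiltered complexes.
\end{Lem}

\begin{proof}
Let $A\to B$ be a map of connective cdgas almost of finite presentation over $k$, and put $C=B_\red$. The map $B\to\DR(C/B)$ is an equivalence (Section 2.2 in \cite{CPTVV}; see also \cite{Bh}). The Gauss--Manin filtration on $\DR(C/A)$ is finite on each quotient by $F^p$. It is therefore complete, with graded pieces
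\[ \lim_p\ \Lambda^a\Ll_{B/A}[-a]\otimes_B\DR(C/B)/F^p . \]
The module $\Lambda^a\Ll_{B/A}$ is almost perfect and the modules $\DR(C/B)/F^p$ are connective, so the tensor product commutes with this limit. The graded pieces are thus $\Lambda^a\Ll_{B/A}[-a]$, which are those of the Hodge filtration of $\DR(B/A)$. Hence $\DR(B/A)\simeq\DR(B_\red/A)$.

Our stacks are locally almost of finite type and $\DR$ commutes with Postnikov towers. So the limit defining $\DR(Z/X)$ can be taken over arrows $U\to T$ between affines almost of finite presentation. We have just shown that on such arrows the unfiltered functor $\DR$ is right Kan extended from the arrows with $U$ reduced. The limit can thus be restricted to these, and there $Z\to X$ and $W\to X$ have the same points.
\end{proof}

\begin{Lem}
\label{Lem_Poincare}
Let $E$ be a perfect complex on $S$ and $V=\widehat{\Aa}(E)$. For $p\geq0$ the map $F^{p+1}\DR(V/S)\to F^p\DR(V/S)$ is null-homotopic.
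\end{Lem}

\begin{proof}
For affine $U\to T$, the filtered complex $\DR(\Aa^1\times U/T)$ is naturally the completed tensor product of $\DR(U/T)$ with $k[t,dt]$. The integral $\int_0^1:k[t,dt]\to k$ is a homotopy between the evaluations at $0$ and $1$, and it lowers the filtration by one. Passing to the limit, the two restrictions
\[ F^{p+1}\DR(\Aa^1\times V/S)\rightrightarrows F^p\DR(V/S) \]
are homotopic. Precompose them with pull-back along the scaling map $\Aa^1\times V\to V$. At $t=1$ we get the map of the statement. At $t=0$ we get a map that factors through $F^{p+1}\DR(S/S)\simeq0$.
\end{proof}

\subsection{Lagrangian Structures and Lagrangian Fibrations}

Let $\omega$ be a closed $2$-form of degree $n$ on $Y$. An \defi{isotropic structure} on $f:L\to Y$ is a null-homotopy of $f^*\omega$. It gives a null-homotopy of $\Tt_L\to\Tt_Y\to\Ll_L[n]$, and so a map
\[ \Theta_f:\Tt_{L/Y}\longrightarrow\Ll_L[n-1] \]
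whose restriction to $\Tt_Y[-1]$ is $\pm\, df^\vee\circ\omega^\flat$. We call $f$ \defi{Lagrangian} if $\omega$ is symplectic and $\Theta_f$ is an equivalence.

For $P:Z\to B$ over $X$, put
\[ \bI_X(Z/B):=\fib\big(\bC^2(Z/X)\to\bC^2(Z/B)\big), \]
and omit $X$ when $X=\star$. Taking the underlying bilinear form and restricting its first argument to $\Tt_{Z/B}$ gives a map
\[ \theta:\bI_X(Z/B)\longrightarrow\Hom\big(\Tt_{Z/B},\fib(\Ll_{Z/X}\to\Ll_{Z/B})\big)=\Hom(\Tt_{Z/B},P^*\Ll_{B/X}), \]
natural in $Z\to B\to X$.

\begin{Def}
An \defi{$m$-shifted isotropic fibration} structure on $P$, relative to $X$, is an element $\xi$ of degree $m$ of $\bI_X(Z/B)$. Its image in $\bC^2(Z/X)$ is its \defi{underlying form}. Its \defi{defect} is
\[ D_P:=\cof\big(\theta_P:\Tt_{Z/B}\to P^*\Ll_{B/X}[m]\big),\qquad \theta_P:=\theta(\xi). \]
It is a \defi{Lagrangian fibration} if $D_P\simeq0$.
\end{Def}

This is the notion of \cite{Cal,Saf}, and $\theta_P$ is the map called $\alpha_P$ in \cite{Gr}. The underlying form of a Lagrangian fibration is symplectic, because $\omega^\flat$ is the middle term of a map of fiber sequences whose outer terms are $\theta_P$ and its shifted dual.

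\begin{RQ}
\label{RQ_Pullback}
For $u:Z'\to Z$ over $B$, naturality gives $\theta(u^*\xi)=u^*\theta(\xi)\circ du$. So if $\xi$ is a Lagrangian fibration, then $u^*\xi$ is one if and only if $u$ is formally \'etale. Also, if $B\to B'$ is formally \'etale, then $\bI(Z/B')\simeq\bI(Z/B)$ compatibly with $\theta$.
\end{RQ}

\begin{Lem}
\label{Lem_Section}
Let $r:V\to W$ be an $m$-shifted isotropic fibration whose underlying form is symplectic, and let $e$ be a section with an isotropic structure. Then $e$ is Lagrangian if and only if $e^*\theta_r$ is an equivalence.
\end{Lem}

\begin{proof}
Since $re\simeq\mathrm{Id}$, the map $e^*\Tt_{V/W}\to\cof(\Tt_W\to e^*\Tt_V)$ is an equivalence and the composite $\Ll_W\to e^*\Ll_V\to\Ll_W$ is the identity. Hence both $\pm\Theta_e[1]$ and $e^*\theta_r$ are identified with the composite
\[ e^*\Tt_{V/W}\to e^*\Tt_V\to e^*\Ll_V[m]\to\Ll_W[m].\qedhere \]
\end{proof}

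For $q:Z\to W$, compare the absolute and relative versions of \eqref{Eq_Closed} and take fibers. With $\bK(Z/W):=\fib(\bC^1(Z)\to\bC^1(Z/W))$, we get a fiber sequence, natural in $Z$:
\begin{equation}
\label{Eq_Key}
\bK(Z/W)\longrightarrow\Gamma(Z,q^*\Ll_W)\xrightarrow{\ d\ }\bI(Z/W).
\end{equation}

\begin{Ex}
\label{Ex_Cotangent}
Let $W$ be formally \'etale over a derived Artin stack, and let $\lambda$ be the tautological section of $\Ll_W[n]$ on $T^*[n]W$. Then $d\lambda$ is a Lagrangian fibration structure on $T^*[n]W\to W$. For Artin $W$ this is proved in \cite{Cal}, and the general case follows from Remark \ref{RQ_Pullback}.

A section of $T^*[n]W$ is a $1$-form $\alpha_0$ of degree $n$. By \eqref{Eq_Closed}, an isotropic structure on it is a lift of $\alpha_0$ to a closed form $\alpha$. By Lemma \ref{Lem_Section}, every such structure is Lagrangian.
\end{Ex}

\section{Symplectic Geometry of Derived Intersections}
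\label{Sec_Main}

\subsection{The Residue Form on an Intersection}

Fix a closed $2$-form $\omega$ of degree $n$ on $Y$, isotropic structures $\gamma_i$ on two morphisms $f_i$, and the pull-back square
\[
\begin{tikzcd}
Z\arrow[r,"p_1"]\arrow[d,"p_2"'] & L_1\arrow[d,"f_1"]\\
L_2\arrow[r,"f_2"] & Y.
\end{tikzcd}
\]
Any contravariant functor $\Phi$ from this square to complexes has a \defi{residue map}, natural in $\Phi$:
\[
\fib\big(\Phi(Y)\to\Phi(L_1)\oplus\Phi(L_2)\big)\longrightarrow\Phi(Z)[-1],\qquad(\omega,\gamma_1,\gamma_2)\longmapsto\gamma_1-\gamma_2 .
\]
Diagrams of complexes indexed by a finite poset can be made strictly commutative, so formulas of this kind may be read literally. For $\Phi=\bC^2$ the residue is a closed $2$-form $\omega_Z$ of degree $n-1$. When the $f_i$ are Lagrangian, it is the symplectic form of Theorem 2.9 in \cite{PTVV}. The following lemma is implicit in the proof of that theorem.

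\begin{Lem}
\label{Lem_Residue}
The restriction of $\omega_Z^\flat$ to $\Tt_{Z/L_1}\simeq\Tt_{L_2/Y}$ is the composite
\[ \Tt_{L_2/Y}\xrightarrow{\pm\Theta_{f_2}}\Ll_{L_2}[n-1]\longrightarrow\Ll_Z[n-1]. \]
\end{Lem}

\begin{proof}
Pull all complexes back to $Z$, and let $Q$ run over the vertices of the square. Put $U_Y=\Tt_Y$, $U_{L_1}=0$, $U_{L_2}=\Tt_{L_2}$ and $U_Z=\Tt_{L_2/Y}$. This Cartesian square maps to the square of the $\Tt_Q$, so $\bC^2$ maps to $\Phi(Q)=\Hom(U_Q,\Ll_Q)$. The restriction of $\omega_Z^\flat$ is the residue for $\Phi$.

Define $\Phi'$ by replacing the targets $\Ll_{L_1}$ and $\Ll_Z$ by $\Ll_Y$ and $\Ll_{L_2}$. The map $\Phi'\to\Phi$ is an equivalence at $Y$, $L_1$ and $L_2$, so the residue lifts to $\Phi'(Z)=\Hom(\Tt_{L_2/Y},\Ll_{L_2})$. There it is the map induced by the null-homotopy $\gamma_2$ of $\Tt_{L_2}\to\Tt_Y\to\Ll_{L_2}[n]$, namely $\pm\Theta_{f_2}$.
\end{proof}

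\subsection{Intersections of Arbitrary Lagrangians}

Suppose in addition that $\pi:Y\to X$ is an isotropic fibration, given by a null-homotopy $\gamma$ of $\omega_{/X}$. For any map $\Phi\to\Psi$ of functors on the square, the residue refines to a natural map
\begin{equation}
\label{Eq_Refined}
\begin{aligned}
\fib\big(\Phi(Y)\to\Psi(Y)\oplus\Phi(L_1)\oplus\Phi(L_2)\big)&\to\big(\Phi(Z)\times_{\Psi(Z)}(\Psi(L_1)\oplus\Psi(L_2))\big)[-1],\\
(\omega,\gamma,\gamma_1,\gamma_2)&\mapsto(\gamma_1-\gamma_2,\ \gamma_1-\gamma,\ \gamma_2-\gamma).
\end{aligned}
\end{equation}
Here $\Psi(L_1)\oplus\Psi(L_2)\to\Psi(Z)$ is the difference of the two pull-backs.

\begin{RQ}
\label{RQ_Refined}
If $\Psi(L_1)\simeq\Psi(L_2)\simeq0$, then \eqref{Eq_Refined} is the residue map of the functor $\fib(\Phi\to\Psi)$. Indeed, the map of pairs $(\fib(\Phi\to\Psi),0)\to(\Phi,\Psi)$ then induces equivalences on both sides of \eqref{Eq_Refined}.
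\end{RQ}

Take $\Phi=\bC^2$ and $\Psi=\bC^2(-/X)$. We obtain $\omega_Z$ together with relative closed $2$-forms $\sigma_i=\gamma_i-\gamma$ of degree $n-1$ on $L_i/X$. These are the forms of Proposition 1.10 in \cite{Saf}; see also Lemma 1.9 in \cite{PY}. Put
\[ M:=L_1\times_XL_2,\qquad\sigma:=\sigma_1-\sigma_2\in\bC^2(M/X),\qquad j:=(p_1,p_2):Z\to M. \]
Then \eqref{Eq_Refined} also provides a homotopy $(\omega_Z)_{/X}\simeq j^*\sigma$.

\begin{Th}
\label{Th_Defect}
Let $\pi:Y\to X$ be an $n$-shifted isotropic fibration, and let $f_1,f_2$ be isotropic morphisms to $Y$. Let $\rho:M\to B$ be an isotropic fibration relative to $X$ with underlying form $\sigma$. Then $P=\rho\circ j:Z\to B$ is an isotropic fibration with underlying form $\omega_Z$, and on $Z$ there is a fiber sequence
\[ D_\pi[-1]\longrightarrow D_P\longrightarrow D_\rho . \]
In particular, if $\pi$ is a Lagrangian fibration, then this structure on $P$ is a Lagrangian fibration if and only if $j^*\theta_\rho$ is an equivalence.
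\end{Th}

\begin{proof}
Let $\eta$ be the given null-homotopy of $\sigma_{/B}$. Together with the homotopy $(\omega_Z)_{/X}\simeq j^*\sigma$, it defines an element of degree $n-1$ of
\[ \fib\big(\bC^2(Z)\times_{\bC^2(Z/X)}\bC^2(M/X)\to\bC^2(M/B)\big)\simeq\bI(Z/B)\times_{\bI_X(Z/B)}\bI_X(M/B). \]
Its first component is the isotropic fibration structure on $P$. Applying $\theta$ gives the right-hand square below, and hence a map $\mu$ between the fibers:
\[
\begin{tikzcd}
\Tt_{Z/M}\arrow[r]\arrow[d,dashed,"\mu"] & \Tt_{Z/B}\arrow[r]\arrow[d,"\theta_P"] & \Tt_{M/B}\arrow[d,"\theta_\rho"]\\
\Ll_X[n-1]\arrow[r] & \Ll_B[n-1]\arrow[r] & \Ll_{B/X}[n-1].
\end{tikzcd}
\]
We have $\Tt_{Z/X}=\Tt_{L_1/X}\times_{\Tt_{Y/X}}\Tt_{L_2/X}$ and $\Tt_{M/X}=\Tt_{L_1/X}\oplus\Tt_{L_2/X}$. So $\Tt_{Z/M}=0\times_{\Tt_{Y/X}}0=\Tt_{Y/X}[-1]$, and it suffices to prove that $\mu\simeq\pm\theta_\pi[-1]$.

The complex $\Ll_X$ is also the fiber of $\Ll_Z\to\Ll_{Z/X}$, so we may compute $\mu$ after mapping the bottom row to $\Ll_X\to\Ll_Z\to\Ll_{Z/X}$. This forgets $\eta$. We find that $\mu$ is the restriction of $\omega_Z^\flat$ to $\Tt_{Z/M}$, lifted to $\Ll_X[n-1]$ by means of the homotopy $(\omega_Z)_{/X}\simeq j^*\sigma$ and the null-homotopy of $\Tt_{Z/M}\to\Tt_{M/X}$.

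Now put $U_Y=\Tt_{Y/X}$, $U_{L_1}=U_{L_2}=0$ and $U_Z=\Tt_{Z/M}$. This Cartesian square maps to the square of the $\Tt_{Q/X}$. So the pair $(\bC^2,\bC^2(-/X))$ maps to the pair
\[ \Phi'(Q)=\Hom(U_Q,\Ll_Q),\qquad\Psi'(Q)=\Hom(U_Q,\Ll_{Q/X}). \]
For $(\Phi',\Psi')$, the source of \eqref{Eq_Refined} is $\Hom(\Tt_{Y/X},\Ll_X)$, and the image of $(\omega,\gamma,\gamma_1,\gamma_2)$ in it is $\theta_\pi$. The target is $\Hom(\Tt_{Z/M},\Ll_X)[-1]$, and by the previous paragraph the image of $(\omega_Z,\sigma_1,\sigma_2)$ in it is $\mu$. By Remark \ref{RQ_Refined}, the map between them is the residue map of $Q\mapsto\Hom(U_Q,\Ll_X)$. Since $U$ is Cartesian, this is the identification induced by $U_Z\simeq U_Y[-1]$. Hence $\mu\simeq\pm\theta_\pi[-1]$.
\end{proof}

\begin{RQ}
Safronov's theorem is the case where $\rho$ is a product of Lagrangian fibrations $L_i\to B_i$ over $X$. The hypothesis of Theorem \ref{Th_Defect} is strictly weaker. For instance, let $V\neq0$ be a symplectic vector space, $G=\mathrm{Sp}(V)$, $X=\mathbf{B}G$, and let $L_1=L_2=[V/G]\to T^*[1]\mathbf{B}G$ be the moment map. Neither $L_i$ has a Lagrangian fibration over $X$, because $V$ has no invariant Lagrangian subspace. But $(v,w)\mapsto v-w$ defines one on $M$.
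\end{RQ}

\subsection{Every Lagrangian Fibration is a Derived Intersection}

\begin{Def}
An $n$-shifted \defi{transverse triple} over $X$ consists of an $n$-shifted Lagrangian fibration $\pi:Y\to X$ and two Lagrangian morphisms $f_i:L_i\to Y$ such that the $\pi\circ f_i$ are formally \'etale. It is \defi{formal} if $f_1$ and $f_2$ are nil-isomorphisms.

We write $\Trip(X,n)$ for the space of formal transverse triples. We write $\Fib(X,m)$ for the space of stacks $Z$ over $X$ together with an $m$-shifted Lagrangian fibration structure on $Z\to X$.
\end{Def}

For a transverse triple we have $\Tt_{M/X}\simeq0$, so Theorem \ref{Th_Defect} applies with $B=X$ and makes $Z\to X$ a Lagrangian fibration. This recovers Grataloup's theorem. By Remark \ref{RQ_Refined}, the structure on $Z\to X$ is the residue for the functor $\bI(-/X)$.

Any transverse triple has a \defi{completion} $(Y^\wedge_Z,(L_1)^\wedge_Z,(L_2)^\wedge_Z)$, which is formal. Its intersection is $Z^\wedge_Z=Z$, with the same Lagrangian fibration by naturality of the residue. So nothing is lost by considering only formal triples.

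\begin{Th}
\label{Th_Main}
Let $X$ be a derived Artin stack and $n$ an integer. Derived intersection is an equivalence of spaces
\[ \Trip(X,n)\xrightarrow{\ \sim\ }\Fib(X,n-1). \]
The inverse sends $Z\to X$ to the triple formed by $\widehat{T}^*[n]W$, where $W=X^\wedge_Z$, the graph of a canonical closed $1$-form $\alpha$ of degree $n$ on $W$, and the zero section.
\end{Th}

We call $\alpha$ the \defi{generating form}, and construct it first. Let $W$ be formally \'etale over a derived Artin stack. For a closed $1$-form $\alpha$ of degree $m+1$ on $W$, the sections $\alpha$ and $0$ of $T^*[m+1]W$ form a transverse triple. Their intersection is the twisted cotangent stack $T^*_\alpha[m]W$. We denote its Lagrangian fibration over $W$ by $\xi_\alpha$.

\begin{Prop}
\label{Prop_Generating}
Let $q:Z\to W$ be a nil-isomorphism. Consider the space of pairs $(\alpha,u)$, where $\alpha$ is a closed $1$-form of degree $m+1$ on $W$ and $u:Z\to T^*_\alpha[m]W$ is a morphism over $W$. Then $(\alpha,u)\mapsto u^*\xi_\alpha$ is an equivalence from this space to the space of $m$-shifted isotropic fibration structures on $q$. Lagrangian fibrations correspond to the pairs with $u$ formally \'etale.
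\end{Prop}

\begin{proof}
First let $q:Z\to W$ be arbitrary, and put
\[ \bJ(Z/W):=\cof\big(\bC^1(W)\to\Gamma(Z,q^*\Ll_W)\big). \]
An element of degree $m$ of $\bJ(Z/W)$ is a closed $1$-form $\alpha$ of degree $m+1$ with a null-homotopy of $q^*\alpha_0$ as a section of $q^*\Ll_W[m+1]$. This is the same as a pair $(\alpha,u)$. The map defining $\bJ$ factors through $q^*:\bC^1(W)=\bK(W/W)\to\bK(Z/W)$. So \eqref{Eq_Key} gives a map, natural in $Z$,
\[ \Xi:\bJ(Z/W)\longrightarrow\bI(Z/W). \]

We claim that $\Xi(\alpha,u)\simeq u^*\xi_\alpha$. The Lagrangian fibration on $T^*[m+1]W$ is the image under $\Xi$ of the class of $\lambda$ in $\bJ$. Consider the section $f_i$ defined by a closed form $\alpha_i$. Its isotropic structure is the image of the null-homotopy $(\alpha_i,h_i)$ in $\bJ(W/W)$, where $h_i$ is the tautological homotopy between $(\alpha_i)_0$ and $f_i^*\lambda$. The residue for $\bJ$ is thus $(\alpha_1-\alpha_2,h_1-h_2)$. For $\alpha_1=\alpha$ and $\alpha_2=0$, the second entry is the universal null-homotopy of $\alpha_0$ on $T^*_\alpha[m]W$, so the residue is the pair $(\alpha,\mathrm{Id})$. Since $\Xi$ commutes with residues, $\Xi(\alpha,\mathrm{Id})\simeq\xi_\alpha$. Pulling back along $u$ proves the claim.

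The filtered complexes $\DR(Z)$ and $\DR(Z/W)$ have the same $\mathrm{gr}^0$. Therefore
\[ \bK(Z/W)\simeq\fib\big(\DR(Z)\to\DR(Z/W)\big)[1], \]
and the right-hand side does not involve the filtrations. If $q$ is a nil-isomorphism, Lemma \ref{Lem_Nil}, applied over $\star$ and over $W$, shows that $\bK(W/W)\to\bK(Z/W)$ is an equivalence. Hence so is $\Xi$. The last assertion follows from Remark \ref{RQ_Pullback}.
\end{proof}

The next statement is a shifted form of Weinstein's normal form for a Lagrangian foliation with a transverse Lagrangian \cite{Wei}.

\begin{Cor}
\label{Cor_Weinstein}
The space of nil-isomorphisms $r:V\to W$ equipped with an $m$-shifted Lagrangian fibration structure and a Lagrangian section $e$ is contractible. Its unique point is $\widehat{T}^*[m]W$ with the zero section.
\end{Cor}

\begin{proof}
Fix $r$ and $e$. An isotropic fibration structure on $r$ with an isotropic structure on $e$ is an element of degree $m$ of the fiber of $e^*:\bI(V/W)\to\bI(W/W)=\bC^2(W)$. The map $\Xi$ is an equivalence for both $V$ and $W$, so this fiber is
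\[ \fib\big(\bJ(V/W)\to\bJ(W/W)\big)\simeq\fib\big(\Gamma(V,r^*\Ll_W)\to\Gamma(W,\Ll_W)\big). \]
Its elements of degree $m$ are the pointed morphisms $u:V\to T^*[m]W$ over $W$, and $u$ corresponds to $u^*d\lambda$. Since $e$ is a nil-isomorphism, $u$ lifts uniquely to a pointed morphism $\hat u:V\to\widehat{T}^*[m]W$, which is a nil-isomorphism.

By Remark \ref{RQ_Pullback} and Proposition \ref{Prop_GR}(1), $r$ is a Lagrangian fibration if and only if $\hat u$ is an equivalence. In that case $e$ is Lagrangian by Lemma \ref{Lem_Section}. So the space in question is that of pointed stacks over $W$ equipped with an equivalence to $\widehat{T}^*[m]W$, and it is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_Main}]
Both spaces map to the space of stacks formally \'etale over $X$, by $X^\wedge_Y$ and $X^\wedge_Z$ respectively. These maps are compatible, because $Z\to Y$ is a nil-isomorphism for a formal triple. It is enough to compare the fibers over a given $W$. By uniqueness of factorisations and Remark \ref{RQ_Pullback}, they are:
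\begin{itemize}
\item the space $\Fib_W$ of nil-isomorphisms $Z\to W$ with an $(n-1)$-shifted Lagrangian fibration structure;
\item the space $\Trip_W$ of nil-isomorphisms $Y\to W$ with an $n$-shifted Lagrangian fibration structure and two Lagrangian sections. Indeed, each $L_i\to W$ is a formally \'etale nil-isomorphism, hence an equivalence.
\end{itemize}
Write $V_\alpha=T^*_\alpha[n-1]W$. Let $\mathbf{N}_W$ be the space of pairs $(\alpha,s)$, where $\alpha$ is a closed $1$-form of degree $n$ on $W$ and $s$ is a section of $(V_\alpha)_\dR\to W_\dR$. We identify both fibers with $\mathbf{N}_W$.

By Proposition \ref{Prop_Generating}, $\Fib_W$ is the space of forms $\alpha$ together with a formally \'etale $u:Z\to V_\alpha$ such that $Z\to W$ is a nil-isomorphism. Such a $u$ gives the section $W_\dR\simeq Z_\dR\to(V_\alpha)_\dR$. Conversely, a section $s$ gives
\[ Z_{\alpha,s}:=V_\alpha\times_{(V_\alpha)_\dR}W_\dR\longrightarrow V_\alpha . \]
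These constructions are mutually inverse, since $Z\simeq(V_\alpha)^\wedge_Z$ when $u$ is formally \'etale. So $\mathbf{N}_W\simeq\Fib_W$, with $(\alpha,s)$ going to $Z_{\alpha,s}$ and the pull-back of $\xi_\alpha$.

Put $T=T^*[n]W$ and $\widehat{T}=T\times_{T_\dR}W_\dR$. By Corollary \ref{Cor_Weinstein}, applied to $Y$ and the section $L_2$, the space $\Trip_W$ is the space of Lagrangian sections of $\widehat{T}$. By Example \ref{Ex_Cotangent}, such a section is a closed $1$-form $\alpha$ with a lift of $\alpha_0:W\to T$ to $\widehat{T}$. A lift is a factorisation of $(\alpha_0)_\dR$ through $0_\dR$, that is, a section of
\[ (V_\alpha)_\dR=W_\dR\times_{T_\dR}W_\dR\longrightarrow W_\dR . \]
So $\mathbf{N}_W\simeq\Trip_W$.

Finally, take the triple attached to $(\alpha,s)$. Its intersection $W\times_{\widehat{T}}W$ maps to $W\times_TW=V_\alpha$. This map is formally \'etale because $\widehat{T}\to T$ is, and on de Rham stacks it is $s$. So the intersection is $Z_{\alpha,s}$. By naturality of the residue, its Lagrangian fibration is the pull-back of $\xi_\alpha$. All of this is functorial in $(\alpha,s)$, so the composite $\mathbf{N}_W\simeq\Trip_W\to\Fib_W$ is the equivalence found above.
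\end{proof}

\begin{Cor}
\label{Cor_Main}
Let $X$ be a derived Artin stack.
\begin{enumerate}
\item A morphism $Z\to X$ from a shifted symplectic stack is a Lagrangian fibration if and only if $Z$, as a symplectic stack over $X$, is the intersection of a transverse triple.
\item Two transverse triples give equivalent Lagrangian fibrations if and only if their completions are equivalent.
\item If $X$ is smooth and $m<0$, every $m$-shifted Lagrangian fibration $Z\to X$ is equivalent to $T^*_\alpha[m]W$, where $\alpha$ is its generating form on $W=X^\wedge_Z$.
\end{enumerate}
\end{Cor}

\begin{proof}
Parts (1) and (2) restate the theorem. For (3), let $A$ be reduced. Since $\Ll_X[m+1]$ has Tor-amplitude in non-negative cohomological degrees, the fibers of $(T^*[m+1]W)(A)\to W(A)$ are discrete. So those of $(T^*_\alpha[m]W)(A)\to W(A)$ are empty or contractible, and the existence of $u$ shows that none is empty. Hence $u$ is a formally \'etale nil-isomorphism.
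\end{proof}

\begin{RQ}
\label{RQ_Sharp}
One cannot require the maps $L_i\to X$ to be equivalences. In that case each fiber of $Z\to X$ is a path space in a fiber of $\pi$, so it has a group structure as soon as it has a $k$-point. But the open subset $\{p\neq0,1\}$ of $T^*\Aa^1$ is a Lagrangian fibration with fiber $\Aa^1\setminus\{0,1\}$. This curve has infinitely many $k$-points and finitely many automorphisms, so it is not a group.
\end{RQ}

\subsection{Intersections without an Ambient Fibration}

In Grataloup's theorem, $Z\to X$ is identified with $p_1:Z\to L_1$, so the conclusion makes sense without $\pi$. We now drop $\pi$, and take Lagrangian morphisms $f_i:L_i\to Y$ of derived Artin stacks. Instead we fix a Lagrangian morphism $e:S\to Z$ from a derived Artin stack. There are two basic cases.

\begin{Ex}[Clean Intersections]
\label{Ex_Clean}
Let $L_1,L_2$ be smooth Lagrangian subvarieties of a symplectic variety, whose scheme-theoretic intersection $S$ is smooth. Closed $2$-forms of degree $-1$ on $S$ form a contractible space, so $e:S\to Z$ is isotropic. We have $H^0(e^*\Tt_Z)=\Tt_S$, and $\omega_Z^\flat$ identifies $H^1(e^*\Tt_Z)$ with $H^0(e^*\Ll_Z)=\Omega^1_S$. So $e$ is Lagrangian. Here $Z^\wedge_S=Z$.
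\end{Ex}

\begin{Ex}[Diagonals]
\label{Ex_Diagonal}
Let $f_1=f_2=f:L\to Y$ with $\gamma_1=\gamma_2$, and let $e:L\to Z$ be the diagonal. Then $e^*\omega_Z=\gamma_1-\gamma_1$ is canonically null. The cofiber of $\Tt_L\to e^*\Tt_Z$ is $e^*\Tt_{Z/L_1}$, and by Lemma \ref{Lem_Residue} it maps to $\Ll_L[n-1]$ by $\pm\Theta_f$. So $e$ is Lagrangian.
\end{Ex}

\begin{Th}
\label{Th_Clean}
Let $e:S\to Z=L_1\times_YL_2$ be Lagrangian. Let $g:S\to Y$ be the induced morphism and $\widehat{Z}=Z^\wedge_S$. The following are equivalent:
\begin{enumerate}
\item[(a)] the map $\Tt_S\to g^*\Tt_Y$ has a retraction;
\item[(b)] the morphism $\widehat{Z}\to L_1\times L_2$ factors through a retraction $r:\widehat{Z}\to S$ of $e$;
\item[(c)] there is such a retraction which is a Lagrangian fibration with underlying form $\omega_Z$.
\end{enumerate}
In case (c) there is a symplectic equivalence $\widehat{Z}\simeq\widehat{T}^*[n-1]S$ taking $r$ to the projection and $e$ to the zero section.
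\end{Th}

\begin{proof}
Let $N=\cof(\Tt_S\to e^*\Tt_Z)$, and consider the composite
\[ \epsilon:\ g^*\Tt_Y[-1]\simeq e^*\Tt_{Z/L_1\times L_2}\longrightarrow e^*\Tt_Z\longrightarrow N . \]
Since $e$ is Lagrangian, $N\simeq\Ll_S[n-1]$. By Lemma \ref{Lem_Residue}, this identifies $\epsilon$ with $\pm\,dg^\vee\circ\omega^\flat$. As $\omega^\flat$ is an equivalence, (a) holds if and only if $\epsilon$ has a section.

Clearly (c) implies (b). Assume (b). Then $e^*\Tt_{\widehat{Z}/S}\to N$ is an equivalence and factors through $\epsilon$, so (a) holds.

Assume (a), and let $s$ be a section of $\epsilon$. Consider
\[ H:=S\times_{L_1\times L_2}Z\simeq S\times_{Y\times Y}Y . \]
The morphism $e$ identifies $S\to Y\times Y$ with $(g,g)$. So $H$ is the loop group of $S\times Y\to S$ at the graph of $g$. Its unit is $(\mathrm{Id},e)$, and its relative tangent complex along the unit is $g^*\Tt_Y[-1]$. Proposition \ref{Prop_GR}(2) gives a morphism under $S$:
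\[ \phi:\ V:=\widehat{\Aa}(N)\xrightarrow{\ s\ }\widehat{\Aa}(g^*\Tt_Y[-1])\xrightarrow{\ \exp\ }H^\wedge_S\longrightarrow\widehat{Z}. \]
It is a nil-isomorphism, and on the normal complexes of $S$ it induces $\epsilon\circ s\simeq\mathrm{Id}$. Its relative tangent complex thus vanishes on $S$, hence everywhere. By Proposition \ref{Prop_GR}(1), $\phi$ is an equivalence. By construction the square
\[
\begin{tikzcd}
V\arrow[r,"\phi"]\arrow[d,"r"'] & Z\arrow[d]\\
S\arrow[r] & L_1\times L_2
\end{tikzcd}
\]
commutes, where $r$ is the projection. This proves (b).

The square also shows that $(\phi^*\omega_Z)_{/S}$ is the pull-back of $(\omega_Z)_{/L_1\times L_2}$. The latter induces a map $\Tt_{Z/L_1\times L_2}\to\Ll_{Z/L_1\times L_2}[n-1]$. By Lemma \ref{Lem_Residue} this map factors through the shift of $\Ll_{L_2}\to\Ll_{Z/L_1\times L_2}$, so it is null. In characteristic zero $\Lambda^2$ is a direct summand of the tensor square, so the underlying $2$-form is null as well. Hence $(\phi^*\omega_Z)_{/S}$ lifts to $F^3\DR(V/S)$. By Lemma \ref{Lem_Poincare} it is null as a closed $2$-form, and $r$ is an isotropic fibration.

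The zero section of $V$ corresponds to $e$, so it is Lagrangian. By Lemma \ref{Lem_Section}, the defect $D_r$ vanishes on $S$, hence everywhere. This proves (c). The last assertion is Corollary \ref{Cor_Weinstein}.
\end{proof}

\begin{Cor}
\label{Cor_Self}
Let $f:L\to Y$ be an $n$-shifted Lagrangian morphism of derived Artin stacks. The projection $p_1:(L\times_YL)^\wedge_L\to L$ has a Lagrangian fibration structure with underlying form $\omega_Z$ if and only if $\Tt_L\to f^*\Tt_Y$ has a retraction. In that case it is equivalent, as a Lagrangian fibration, to $\widehat{T}^*[n-1]L\to L$.
\end{Cor}

\begin{proof}
Given a retraction, apply Theorem \ref{Th_Clean} to Example \ref{Ex_Diagonal}. Condition (b) forces $r\simeq p_1$.

Conversely, if $p_1$ is an isotropic fibration, then $e^*\Tt_{Z/L_1}\to e^*\Ll_{Z/L_1}[n-1]$ is null. By Lemma \ref{Lem_Residue}, this map is the equivalence $\pm\Theta_f$ followed by the shift of $\Ll_L\to\Ll_{L/Y}$. So $\Ll_L\to\Ll_{L/Y}$ is null, and $f^*\Ll_Y\to\Ll_L$ has a section. Its dual is the required retraction.
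\end{proof}

\section{Examples}
\label{Sec_Examples}

We use below the standard fact that the completion of a smooth variety along a closed subscheme is the usual formal scheme, so that its closed $1$-forms of degree $0$ are the usual ones.

\subsection{An Isolated Critical Point}
\label{Sec_Point}

Let $x$ be a $k$-point of a smooth variety $X$, and let $\mathfrak{m}\subset\widehat{\Oo}_{X,x}$ be the maximal ideal. By Proposition \ref{Prop_Generating}, the $(-1)$-shifted isotropic fibration structures on $x:\star\to X$ are the closed $1$-forms on $X^\wedge_x$ that vanish at $x$. These are the forms $df$ with $f\in\mathfrak{m}^2$. The structure is Lagrangian exactly when $\star\to\Crit(f)$ is formally \'etale, that is, when the Hessian of $f$ is non-degenerate.

Section 4.1 of \cite{Gr} expresses $\theta$ through the Hessian. We see that the full Lagrangian fibration records the entire Taylor series of $f-f(x)$. For instance, $t^2$ and $t^2+t^3$ define different structures on $0:\star\to\Aa^1$.

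\subsection{Smooth Critical Loci}

Let $f$ be a function on a smooth variety $X$ whose critical scheme $S$ is smooth. This is a case of Example \ref{Ex_Clean}, with $p_1\simeq p_2$. We have $g^*\Tt_{T^*X}=\Tt_X|_S\oplus\Omega^1_X|_S$, and $\Tt_S$ maps to the first summand. So condition (a) says that $\Tt_S\to\Tt_X|_S$ splits, which is the standing assumption of Section 4.2 in \cite{Gr}.

Theorem \ref{Th_Clean} shows that this assumption is necessary and sufficient for an equivalence $\Crit(f)\simeq T^*[-1]S$ over $X$. It also shows that the equivalence can then be chosen symplectic.

\subsection{Self-Intersections}

Let $h:Y\to\mathbb{P}^1$ be an elliptic K3 surface with non-constant $j$-invariant, and let $L$ be a smooth fiber. The class of the normal sequence of $L$ is the Kodaira--Spencer class. By Corollary \ref{Cor_Self}, $p_1:L\times_YL\to L$ is a Lagrangian fibration exactly when this class vanishes. That happens, for example, at the ramification points when $Y$ is a quadratic base change of a rational elliptic surface, branched at two smooth fibers.

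Grataloup's hypothesis fails here even formally. A retraction $Y^\wedge_L\to L$ would combine with $h$ to trivialise the family near $L$, and the $j$-invariant would be constant.

For any $n$-shifted symplectic derived Artin stack $Y$, the diagonal $Y\to Y\times\overline{Y}$ satisfies the splitting condition. So the formal loop stack of $Y$ is a Lagrangian fibration over $Y$, equivalent to $\widehat{T}^*[n-1]Y$. For loop stacks, the compatibility of the exponential map with symplectic forms was studied earlier by Kaubrys \cite{Kau}.

\subsection{Non-Transverse Lagrangian Subvarieties}

Let $\pi:Y\to X$ be a $0$-shifted Lagrangian fibration of smooth varieties, and let $L_1,L_2$ be arbitrary smooth Lagrangian subvarieties. The morphism $P:Z\to X$ can be a Lagrangian fibration even when the given triple is not transverse. The local condition is the following; it is close in spirit to the Darboux theorem of \cite{BBJ}.

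\begin{Prop}
\label{Prop_Local}
Let $z\in Z$ be a closed point. Then $P$ has a Lagrangian fibration structure with underlying form $\omega_Z$ on a Zariski neighbourhood of $z$ if and only if
\[ T_zL_1\cap T_zL_2\cap\ker d_z\pi=0 . \]
\end{Prop}

\begin{proof}
The complex $\Tt_{Z/X}$ has amplitude $[0,1]$, and the $H^0$ of its fiber at $z$ is the displayed intersection. A Lagrangian fibration has $\Tt_{Z/X}\simeq P^*\Omega^1_X[-1]$, so the condition is necessary.

Conversely, assume the condition. After shrinking, $Z$ is affine and $\Tt_{Z/X}=E[-1]$ for a vector bundle $E$. Each $\mathrm{gr}^p\DR(Z/X)=\Gamma(Z,\Sym^pE^\vee)$ is connective, hence so is each $F^p\DR(Z/X)$. The class of $(\omega_Z)_{/X}$ lies in $H^1(F^2)=0$, so $P$ has an isotropic fibration structure. View its map $\theta$ as a map $E\to P^*\Omega^1_X$. Let $c:E^\vee\to P^*\Omega^1_X$ be the connecting map. Every $b\in H^0(Z,\Sym^2E^\vee)$ lifts to $H^0(F^2)$. Changing the null-homotopy by multiples of such a lift replaces $\theta$ by $\theta+t\,c\circ b$, for any $t\in k$.

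At $z$, the compatibility of $\theta$ with $\omega_Z^\flat$ gives a commutative diagram with exact rows:
\[
\begin{tikzcd}
0\arrow[r] & \im c^\vee\arrow[r]\arrow[d] & E_z\arrow[r]\arrow[d,"\theta"] & H^1(\Tt_Z|_z)\arrow[r]\arrow[d,"\simeq"] & 0\\
0\arrow[r] & \im c\arrow[r] & \Omega^1_X|_z\arrow[r] & H^0(\Ll_Z|_z)\arrow[r] & 0.
\end{tikzcd}
\]
Choose $b$ whose value at $z$ is non-degenerate on $\im c^\vee$. Then $c\circ b$ maps $\im c^\vee$ isomorphically to $\im c$, and it induces zero on the quotients. So $\theta+t\,c\circ b$ is invertible at $z$, hence near $z$, for all but finitely many $t$.
\end{proof}

Globally, the existence of such a structure is not decided by any infinitesimal neighbourhood of fixed finite order.

\begin{Ex}
Let $S$ be an elliptic curve. Let $(a_{ij})$ be a \v{C}ech cocycle on a cover $(U_i)$ with non-zero class in $H^1(S,\Oo_S)$. For $\ell\geq2$, glue the $U_i\times\Aa^2$ by
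\[ (x,y)\longmapsto(x,\,y+a_{ij}x^\ell) \]
to obtain a smooth threefold $X_\ell$ containing $S=\{x=y=0\}$. In $Y=T^*X_\ell$, let $L_1$ be the zero section and $L_2$ the conormal bundle of $S$. The truncation of $Z$ is $S$, and the condition of Proposition \ref{Prop_Local} holds everywhere.

Modulo $x^{\ell-1}$, this configuration agrees with the analogous one over $S\times\Aa^2$. For the latter, $P$ is the product of $T^*[-1]S\to S$ and $\star\to\Aa^2$, so it is a Lagrangian fibration by Section \ref{Sec_Point}.

However, $Z\to X_\ell$ is not a Lagrangian fibration. Otherwise Corollary \ref{Cor_Main}(3) would give a closed $1$-form on $(X_\ell)^\wedge_S$ with zero scheme $S$. By the formal Poincar\'e lemma it is $df$ for a unique formal function $f$ vanishing on $S$. Since $df$ cuts out $S$, the expansion of $f$ begins with a non-degenerate quadratic form $Q(x,y)$. The coefficients of $Q$ are global functions on $S$, hence constants. Let $f_i$ be the part of degree $\ell+1$ of the expansion over $U_i$. The gluing rule gives
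\[ f_i-f_j=\pm\,a_{ij}\,x^\ell\,\partial_yQ . \]
As $(a_{ij})$ is not a coboundary, $\partial_yQ=0$. This contradicts the non-degeneracy of $Q$.
\end{Ex}

\end{document}
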